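\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\hR}{{\rm R}}
\newcommand{\hT}{{\rm T}}
\newcommand{\half}{\tfrac12}

\title{The Lerch Zeta Function and Hecke Operators:\\ A Short Proof of the Eigenspace Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Lagarias and Li that
characterizes Lerch zeta functions, for every $s \in \CC$, as twisted-periodic
eigenfunctions of the two-variable Hecke operators. An eigenfunction $F(a,c)$ is
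determined by its values on the single line $c=\frac12$, and for $\Re(s)>0$ these
values are determined by two Fourier coefficients. A symmetry covers the
remaining $s$. The proof also shows that the integrability hypothesis in the
theorem can be deleted.
\end{abstract}

\maketitle
\tableofcontents

%
%
\section{Introduction}\label{sec1}

For real parameters $0<a,c<1$, the {\em Lerch zeta function} is the sum
\begin{equation}\label{lerch}
\zeta(s,a,c)=\sum_{n=0}^{\infty}\frac{e(na)}{(n+c)^{s}},
\qquad\text{where } e(x):=e^{2\pi i x}.
\end{equation}
The series converges when $\Re(s)>0$, and its sum extends to an entire function
of $s$. From it one forms the two combinations
\begin{equation}\label{Lpm}
L^{\pm}(s,a,c):=\zeta(s,a,c)\pm e(-a)\,\zeta(s,1-a,1-c).
\end{equation}
Lagarias and Li \cite{LL4} characterized these functions by means of the
{\em two-variable Hecke operators}
\[
\hT_m(F)(a,c):=\frac1m\sum_{k=0}^{m-1}F\Big(\frac{a+k}{m},\,mc\Big),\qquad m\ge1.
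\]
Our purpose is to give a simpler proof of their characterization.

\subsection{Hecke operators and function spaces}\label{sec11}

Put $\Omega:=(\RR\smallsetminus\ZZ)\times(\RR\smallsetminus\ZZ)$. A function
$F:\Omega\to\CC$ is {\em twisted-periodic} if
\begin{equation}\label{TP}
F(a+1,c)=F(a,c),\qquad F(a,c+1)=e(-a)F(a,c).
\end{equation}
Every function on the open unit square has exactly one twisted-periodic
extension to $\Omega$, and we identify the two. For $s\in\CC$, the
{\em Lerch eigenspace} of \cite{LL4} is the complex span
\begin{equation}\label{Es}
\sE_s:=\big\langle\, L^{\pm}(s,a,c),\ \ e(-ac)L^{\pm}(1-s,1-c,a)\,\big\rangle .
\end{equation}
We compare it with the vector space $\sV_s$ of all continuous twisted-periodic
functions $F:\Omega\to\CC$ such that
\begin{equation}\label{H}
\hT_m(F)(a,c)=m^{-s}F(a,c)
\qquad\text{whenever } m\ge1,\ a\notin\ZZ,\ mc\notin\ZZ.
\end{equation}
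The main result of \cite{LL4} says that a member of $\sV_s$ which obeys a certain
integrability condition lies in $\sE_s$.

\subsection{Motivation and results}\label{sec12}

The operators $\hT_m$ expand the $c$-variable, and the integrability condition
was imposed in \cite{LL4} to control this expansion. We put the expansion to use.
Equation \eqref{H} computes $F$ at height $c$ from its values at height $mc$, and
the heights with $mc\equiv\frac12 \pmod 1$ for some $m$ are dense. Hence
{\em the line $c=\frac12$ determines $F$}. Multiplication by an odd integer fixes
this line modulo $1$, so what remains is a problem in one variable.

The proof in \cite[Sect.~6.2]{LL4} has three components that we do not need.
\begin{enumerate}
\item[(1)] It studies the Fourier coefficients of $F(\cdot,c)$ as functions of
$c$, derives a system of recurrences for them, continues them across the integers
and solves a dilation equation. Here the coefficients are a single sequence of
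numbers, found by integrating \eqref{H} once.
\item[(2)] To identify $F$ from its coefficients, it uses the integrability of
the Lerch functions \cite[Theorem 5.8]{LL4}. That result rests on the analysis of
their boundary singularities in \cite[Theorems 5.1, 5.2 and 6.1]{LL1}, and
treats integer $s$ separately. Here we apply Fej\'er's theorem to $F$, and for
this the convergence of \eqref{lerch} is enough.
\item[(3)] It carries out a second Fourier analysis, in the other variable, for
$\Re(s)<1$. Here that case is reduced to the first by a finite character sum.
\end{enumerate}
In addition, integrability on the line $c=\frac12$ follows in a few lines from
the equation for $\hT_3$. So the theorem needs no integrability hypothesis.

\subsection{Related work}\label{sec13}

In 1983 Milnor \cite[Theorem 1]{Mi83} proved the one-variable model of the
theorem: the continuous solutions on $(0,1)$ of the Kubert identities
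$f(x)=m^{s-1}\sum_{k=0}^{m-1}f(\frac{x+k}{m})$ form a two-dimensional space.
Our Lemma \ref{integrable} adapts the integrability argument of
\cite[Lemma 4]{Mi83}, which is attributed to Rohrlich. Periodic solutions of
one-variable multiplication formulas were also studied by Yoder \cite{Yo78}
and Walum \cite{Wa91}. According to \cite{LL4}, the two-variable operators go
back to 1989 work of Sun \cite{Su89}, and Porubsk\'y \cite{Po00} observed in 2000
that \eqref{lerch} is an eigenfunction.

The closest work is \cite{LL4} itself, and we keep its idea of comparing Fourier
series in the $a$-variable. The operator $\hR$ also comes from there.
Lemma \ref{symmetry} below is a pointwise form of
\cite[Lemmas 3.2 and 4.6]{LL4}, and Lemma \ref{series} is a computation made in
\cite[Theorem 5.5]{LL4}; we prove both in full. In a sequel, Lagarias
\cite[Theorem 9.9]{La15} used Weil--Brezin maps to characterize Hecke
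eigenfunctions among tempered distributions on the Heisenberg nilmanifold. That
result has different hypotheses, since members of $\sV_s$ need not be locally
integrable on $\RR^2$. We have not found the reduction to one line, or the
removal of the integrability condition, in the literature.

%
%
\section{Main Result}\label{sec2}

\begin{theorem}\label{main}
{\rm (Lerch Eigenspace Characterization)}
Let $s\in\CC$. Every continuous function $F:\Omega\to\CC$ satisfying the
twisted-periodicity relations \eqref{TP} and the Hecke relations \eqref{H}
belongs to $\sE_s$.
\end{theorem}

The theorem of Lagarias and Li \cite[Theorem 2.4, restated as Theorem 6.2]{LL4}
is this statement with the further assumption that one of the following holds.
\begin{itemize}
\item[(2-a)] $\Re(s)>0$, and for $0<c<1$ the function $a\mapsto F(a,c)$ is
integrable on $(0,1)$, with Fourier coefficients continuous in $c$.
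\item[(2-c)] $\Re(s)<1$, and for $0<a<1$ the function $c\mapsto e(ac)F(a,c)$ is
integrable on $(0,1)$, with Fourier coefficients continuous in $a$.
\end{itemize}

Section \ref{sec3} draws three consequences from \eqref{H}, and Section
\ref{sec4} proves Theorem \ref{main}. The only result quoted in the proof is
{\em Fej\'er's theorem} \cite[Chap.~I, Sect.~3.1]{Ka04}: if $f$ has period $1$,
is integrable on $(0,1)$ and is continuous at $a$, then the Ces\`aro means of its
Fourier series at $a$ tend to $f(a)$. In particular, if that series converges at
$a$, then its sum is $f(a)$.

\medskip
\noindent{\bf Notation.} We write $\sigma=\Re(s)$. Sums over $j$ and $k$ run from
$0$ to $m-1$. We often use \eqref{TP} in the form $F(a,c+n)=e(-na)F(a,c)$ for
$n\in\ZZ$.

%
%
\section{Two-variable Hecke Operators and the $\hR$-Operator}\label{sec3}

\subsection{Restriction to the line $c=\frac12$}\label{sec31}

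\begin{lemma}\label{line}
{\rm (One Line Suffices)}
If $F\in\sV_s$ and $F(a,\half)=0$ for all $a\notin\ZZ$, then $F=0$.
\end{lemma}

\begin{proof}
By \eqref{TP}, $F(a,c)=0$ whenever $c\in\half+\ZZ$. By \eqref{H}, it follows that
$F(a,c)=0$ whenever $mc\in\half+\ZZ$ for some $m\ge1$. Such $c$ are dense in
$\RR$, and $F$ is continuous.
\end{proof}

The next lemma serves only to remove the assumption (2-a) or (2-c).

\begin{lemma}\label{integrable}
{\rm (Automatic Integrability)}
If $F\in\sV_s$ and $\sigma>0$, then $\int_0^1|F(a,\half)|\,da<\infty$.
\end{lemma}

\begin{proof}
The function $u(a):=|F(a,\half)|=|F(a,\tfrac32)|$ has period $1$ and is continuous
off $\ZZ$. Let $C$ be its maximum on $[\frac16,\frac56]$. For $0<|a|\le\frac16$,
equation \eqref{H} with $m=3$ at the point $(3a,\half)$ gives
\[
u(a)\le 3^{1-\sigma}u(3a)+u(a+\tfrac13)+u(a+\tfrac23)\le 3^{1-\sigma}u(3a)+2C.
\]
For $\frac16\le|a|\le\frac12$ we have $u(a)\le C$. Hence, for
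$0<\epsilon<\frac16$, the finite integral
$I(\epsilon):=\int_{\epsilon\le|a|\le1/2}u(a)\,da$ satisfies
\[
I(\epsilon)\le 3^{-\sigma}I(3\epsilon)+2C\le 3^{-\sigma}I(\epsilon)+2C.
\]
Thus $I(\epsilon)\le 2C/(1-3^{-\sigma})$, and we let $\epsilon\to0$.
\end{proof}

\subsection{The $\hR$-operator}\label{sec32}

The last two generators in \eqref{Es} are the images of $L^{\pm}(1-s,a,c)$ under
the operator
\[
\hR(G)(a,c):=e(-ac)\,G(1-c,a).
\]

\begin{lemma}\label{symmetry}
{\rm (Exchange of $s$ and $1-s$)}
Let $F\in\sV_s$ and put $G(a,c):=e(-ac)F(c,-a)$. Then $G\in\sV_{1-s}$ and
$F=\hR(G)$.
\end{lemma}

\begin{proof}
The function $G$ is continuous. It is twisted-periodic because
$F(c,-a-1)=e(c)F(c,-a)$ and $F(c+1,-a)=F(c,-a)$. Therefore
$\hR(G)(a,c)=e(-ac)G(-c,a)=F(a,c)$.

Now let $a\notin\ZZ$ and $mc\notin\ZZ$. Then \eqref{H} applies to $F$ at the point
$(mc,-\frac{a+k}{m})$, and together with \eqref{TP} it gives
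\begin{align*}
G\Big(\frac{a+k}{m},mc\Big)
&=m^{s-1}e(-(a+k)c)\sum_{j}F\Big(c+\frac jm,\,-a-k\Big)\\
&=m^{s-1}e(-ac)\sum_{j}e\Big(\frac{jk}{m}\Big)F\Big(c+\frac jm,\,-a\Big).
\end{align*}
Averaging over $k$ leaves only the term $j=0$. So
$\hT_m(G)(a,c)=m^{s-1}G(a,c)$.
\end{proof}

%
%
\section{Characterization of the Lerch Eigenspaces $\sE_s$}\label{sec4}

\subsection{Lerch series}\label{sec41}

Given $A,B\in\CC$, set
\begin{equation}\label{Z}
h(x):=\begin{cases}A\,|x|^{-s}&\text{if } x>0,\\ B\,|x|^{-s}&\text{if } x<0,\end{cases}
\qquad\qquad
Z(a,c):=\sum_{n\in\ZZ}h(n+c)\,e(na).
\end{equation}

\begin{lemma}\label{series}
{\rm (Lerch Series are Eigenfunctions)}
If $\sigma>0$, then the series $Z$ converges on $\Omega$, belongs to $\sV_s$, and
is a linear combination of $L^{+}(s,a,c)$ and $L^{-}(s,a,c)$.
\end{lemma}

\begin{proof}
Sums of $e(na)$ over consecutive $n$ are bounded by $1/|\sin\pi a|$. As
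$|n|\to\infty$ we have $h(n+c)\to0$ and $h(n+1+c)-h(n+c)=O(|n|^{-1-\sigma})$.
By partial summation, both tails of the series converge locally uniformly in
$(s,a,c)$, so $Z$ is continuous. Shifting $n$ gives \eqref{TP}. Averaging
$e(nk/m)$ over $k$ selects the indices $n=m\ell$, so
\[
\hT_m(Z)(a,c)=\sum_{\ell\in\ZZ}h(m\ell+mc)\,e(\ell a)=m^{-s}Z(a,c).
\]
On the open unit square, separating $n\ge0$ from $n<0$ gives
\[
Z=A\,\zeta(s,a,c)+B\,e(-a)\zeta(s,1-a,1-c)
=\tfrac{A+B}{2}\,L^{+}+\tfrac{A-B}{2}\,L^{-}. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec42}

\begin{proof}
Let $F\in\sV_s$. At least one of the following two cases applies.

\smallskip
{\em Case 1: $\sigma>0$.} By Lemma \ref{integrable} and \eqref{TP} we may define
\[
\phi(x):=\int_0^1F(a,x)\,da\qquad\text{for } x\in\half+\ZZ.
\]
Since $F(a,n+\half)=e(-na)F(a,\half)$, the number $\phi(n+\half)$ is the $n$-th
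Fourier coefficient of $F(\cdot,\half)$. For odd $m\ge1$, integrate \eqref{H} at
$c=\pm\half$ over $0<a<1$. This gives
\[
m^{-s}\phi(\pm\half)=\sum_{k}\int_{k/m}^{(k+1)/m}F\big(t,\pm\tfrac m2\big)\,dt
=\phi\big(\pm\tfrac m2\big).
\]
Every element of $\half+\ZZ$ has the form $\pm\frac m2$ with $m$ odd. Hence
$\phi=h$ on $\half+\ZZ$, where in \eqref{Z} we take
\[
A=2^{-s}\phi(\half),\qquad B=2^{-s}\phi(-\half).
\]
In other words, the Fourier series of $F(\cdot,\half)$ is the series
$Z(\cdot,\half)$. It converges at every $a\notin\ZZ$ by Lemma \ref{series}, so
Fej\'er's theorem gives $F(a,\half)=Z(a,\half)$ for these $a$. Lemma \ref{line},
applied to $F-Z\in\sV_s$, now gives $F=Z$. Thus $F$ is a linear combination of
$L^{\pm}(s,a,c)$.

\smallskip
{\em Case 2: $\sigma<1$.} By Lemma \ref{symmetry}, $F=\hR(G)$ with
$G\in\sV_{1-s}$. By Case 1, $G$ is a linear combination of $L^{\pm}(1-s,a,c)$.
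Hence $F$ is a linear combination of $e(-ac)L^{\pm}(1-s,1-c,a)$.

\smallskip
In both cases $F\in\sE_s$, by the definition \eqref{Es}.
\end{proof}

\begin{rem}
For the theorem as stated in \cite{LL4}, Lemma \ref{integrable} can be skipped.
Under (2-a) use Case 1, where $F(\cdot,\half)$ is integrable by assumption. Under
(2-c) use Case 2, where $|G(a,\half)|=|F(\half,1-a)|$ is integrable by assumption.
\end{rem}

%
%
\section{Concluding Remarks}\label{sec5}

\begin{enumerate}
\item[(1)] The opposite inclusion $\sE_s\subseteq\sV_s$ is contained in
\cite[Theorems 5.5 and 5.8]{LL4}. Combined with Theorem \ref{main} it gives
$\sV_s=\sE_s$ for all $s\in\CC$. Continuity is therefore the only analytic
hypothesis needed in two variables, just as in Milnor's theorem.

\item[(2)] The proof uses continuity in one variable at a time: in $c$ for Lemma
\ref{line}, and in $a$ for Lemma \ref{integrable} and Fej\'er's theorem. The
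passage from $F$ to $G$ preserves separate continuity. So Theorem \ref{main}
also holds for separately continuous $F$.
\end{enumerate}

\end{document}
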